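# A short proof of well-posedness for time-dependent point interactions in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlone, Correggi and Figari stated that finitely many point interactions in $\mathbb R^2$ with $C^1$ strengths generate a unitary propagator, which is given by a Volterra "charge equation" and preserves the operator domains. We give a short, self-contained proof. It uses Plancherel's theorem, the Laplace transform and a Neumann series. It also covers strengths in $H^1_{\rm loc}$, and it gives the formula for the propagator on all of $L^2$.

## 1. The theorem

Fix distinct points $y_1,\dots,y_N\in\mathbb R^2$ and put $d_{jk}=|y_j-y_k|$. Let $A=-\Delta$ and $U_0(t)=e^{-itA}$. With the normalization of [CCF],

$$U_0(t)\delta_y=\frac1{2\pi}U_0(t;|\cdot-y|),\qquad U_0(t;d)=\frac{e^{id^2/4t}}{2it}.$$

Define $\tau:H^2(\mathbb R^2)\to\mathbb C^N$ by $\tau\phi=(\phi(y_j))_j$, so that $\tau^*q=\sum_j q_j\delta_{y_j}\in H^{-2}$. For $z\notin(-\infty,0]$, using principal branches, set

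$$G_zq=(A+z)^{-1}\tau^*q=\frac1{2\pi}\sum_jq_jK_0(\sqrt z\,|\cdot-y_j|)\in L^2,$$

$$(M_z)_{jj}=\frac1{2\pi}\Big(\log\frac{\sqrt z}2+\gamma\Big),\qquad (M_z)_{jk}=-\frac1{2\pi}K_0(\sqrt z\,d_{jk})\quad(j\ne k).$$

Here $K_0$ is the Macdonald function and $\gamma$ is Euler's constant. Write $G=G_1$ and $M=M_1$. The resolvent identity gives $(G_z-G)q\in H^2$. The expansion $K_0(\zeta)=-\log(\zeta/2)-\gamma+o(1)$ at $0$ then gives

$$\tau(G_z-G)=M-M_z.\tag{1}$$

For a real diagonal matrix $\alpha=\operatorname{diag}(\alpha_j)$, the point interaction Hamiltonian is

$$D(H_\alpha)=\{\phi+Gq:\ \phi\in H^2,\ q\in\mathbb C^N,\ \tau\phi=(M+\alpha)q\},\qquad H_\alpha(\phi+Gq)=A\phi-Gq.$$

This is the definition in [CCF], with the auxiliary parameter $\lambda$ equal to $1$. We call $\phi$ the *regular part* and $q$ the *charge* of $\psi=\phi+Gq$.

The domain is dense, since it contains $C_c^\infty(\mathbb R^2\setminus\{y_1,\dots,y_N\})$. The operator commutes with complex conjugation. It is symmetric, because

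$$\langle\psi,(H_\alpha+1)\psi\rangle=\langle\phi,(A+1)\phi\rangle+\langle q,(M+\alpha)q\rangle\in\mathbb R.\tag{2}$$

Now let $\alpha$ depend on time, and put

$$\mathcal I(t)=\int_0^\infty\frac{t^{\nu-1}}{\Gamma(\nu)}\,d\nu,\qquad \kappa=\frac{\gamma-\log2}{2\pi}-\frac i8 .$$

For $t\ge s$, the *charge equation* with datum $\psi_s$ is

$$\begin{aligned}q_j(t)&+4\pi\int_s^t\mathcal I(t-r)\Big[(\alpha_j(r)+\kappa)q_j(r)-\frac i{2\pi}\sum_{k\ne j}\int_s^rU_0(r-r';d_{jk})\,q_k(r')\,dr'\Big]dr\\&=4\pi\int_s^t\mathcal I(t-r)\,\big(U_0(r-s)\psi_s\big)(y_j)\,dr.\end{aligned}\tag{C}$$

For times before $s$ it is defined by time reversal: $\overline{q(2s-\cdot)}$ must solve (C) with datum $\overline{\psi_s}$ and strengths $\alpha(2s-\cdot)$. For all real $t$, set

$$U(t,s)\psi_s=U_0(t-s)\psi_s+\frac i{2\pi}\sum_j\int_s^tU_0(t-r;|\cdot-y_j|)\,q_j(r)\,dr.\tag{U}$$

Integrals of $U_0(\cdot\,;d)$ are improper at the singular endpoint. Their convergence, and the meaning of the right side of (C) for $L^2$ data, are established in §3.

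**Theorem.** *Let $\alpha_1,\dots,\alpha_N$ be real functions in $H^1_{\rm loc}(\mathbb R)$, for example in $C^1(\mathbb R)$. For every $s\in\mathbb R$ and $\psi_s\in L^2(\mathbb R^2)$, the charge equation has a unique solution $q\in L^2_{\rm loc}(\mathbb R;\mathbb C^N)$. The maps defined by (U) have the following properties.*

*(a) For all $t,s,v\in\mathbb R$, the operator $U(t,s)$ is unitary, $U(t,t)=1$, and $U(t,s)U(s,v)=U(t,v)$.*

*(b) If $\psi_s\in D(H_{\alpha(s)})$, then $q\in H^1_{\rm loc}$, and $\psi(t)=U(t,s)\psi_s$ belongs to $C^1(\mathbb R;L^2)$. For every $t\in\mathbb R$, it lies in $D(H_{\alpha(t)})$, has charge $q(t)$, and satisfies*

$$i\dot\psi(t)=H_{\alpha(t)}\psi(t).$$

*It is the only solution of this equation with $\psi(s)=\psi_s$.*

For $C^1$ strengths, (a) and (b) give Theorem 1.1 of [CCF]. Equation (C) corrects three slips in the charge equation printed there. We list them in §4 and show that the printed version has to be changed.

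## 2. Earlier results and what is new

The argument in [CCF] uses Sobolev estimates for convolution with $\mathcal I$ from a separate paper, general Volterra theory, computations with sine and cosine integrals, and extension lemmas in fractional Sobolev spaces. It arrives at $q\in H^\nu$ for $\nu<3/4$, and from this at a regular part in $H^1(\mathbb R^2)$. The $H^2$ estimate needed for (b) is not given.

Later work made the difficulties explicit.

- Carlone, Fiorenza and Tentarelli [CFT] studied convolution with $\mathcal I$. It gives no gain of Sobolev regularity.
- Carlone, Correggi and Tentarelli [CCT] observed that the off-diagonal kernel of the charge equation is not locally integrable. For this reason they restricted their nonlinear theory to $N=1$.
- Borrelli, Carlone and Tentarelli [BCT, Theorem 1.1] constructed weak solutions for $N=1$ and $\alpha\in W^{1,\infty}_{\rm loc}$. Their data have regular part in $H^2$ and need not satisfy the boundary condition. They note that their method does not yield a unitary propagator, and they describe well-posedness in the operator domain as out of reach.

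There is also Kisyński's abstract theorem for constant form domains [Ki]; see [BLP]. It gives a unitary propagator and weak solutions for $C^1$ strengths, and strong solutions for $C^2$ strengths. It does not give (C) or (U). I know of no earlier complete proof of (b) for $C^1$ strengths.

**What is new** is a short proof of the whole statement, for every $N$. It rests on two observations.

1. The off-diagonal kernel has a bounded Laplace symbol, so its integrability is irrelevant.
2. Let $q_s$ be the charge of $\psi_s$. Subtracting $e^{i(t-s)}q_s$ from $q$ removes every singular term from the right side of (C). What remains is $\mathcal I$ convolved with an $H^1$ function, and the boundary condition says exactly that this function vanishes at $t=s$. Convolution preserves such functions, so no gain of regularity is needed.

The proof uses no fractional Sobolev spaces, form domains, asymptotics of $\mathcal I$, continuation in time, or abstract generation theorems. The extensions to $H^1_{\rm loc}$ strengths and $L^2$ data require no additional argument.

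The tools themselves are classical. The reduction to charges goes back to Sayapova and Yafaev [SY]. Lemma 1 is a Kato smoothing estimate [Ka], proved by a substitution also used in [CCF]. Fourier and Laplace transforms in time are applied to charge equations in [HMN] and [BCT]. The identity $\ell*\mathcal I=1$ below is known; see [CFT, §2]. Exponential weights and subtraction of a particular solution are standard devices for initial-boundary value problems.

Besides the facts in §1, we use only two textbook formulas for $K_0$ [DLMF, §10.32]. For $a,p,\zeta$ with positive real parts,

$$\int_0^\infty e^{-pt-a/t}\frac{dt}t=2K_0(2\sqrt a\sqrt p),\qquad K_0(\zeta)=e^{-\zeta}\int_0^\infty\frac{e^{-x}\,dx}{\sqrt{x(x+2\zeta)}}.\tag{3}$$

Since $|x+2\zeta|\ge2|\zeta|$, the second gives $|K_0(\zeta)|\le\sqrt{\pi/(2|\zeta|)}$.

## 3. Proof

Until the last step we take $s=0$, by translation, and work on an arbitrary interval $[0,T]$. We write

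$$(f*u)(t)=\int_0^tf(t-r)u(r)\,dr,\qquad \tilde u(p)=\int_0^\infty e^{-pt}u(t)\,dt.$$

### 3.1. The free evolution

For $u\in L^2(0,T;\mathbb C^N)$ define, as an integral in $H^{-2}$,

$$Su(t)=i\int_0^tU_0(t-r)\tau^*u(r)\,dr.$$

**Lemma 1.** *Let $c=\sqrt{N/2}$.*

*(i) The map $f\mapsto\tau U_0(\cdot)f$ extends from $H^2$ to a map $L^2(\mathbb R^2)\to L^2(\mathbb R;\mathbb C^N)$ of norm at most $c$. It sends $H^2(\mathbb R^2)$ into $H^1(\mathbb R;\mathbb C^N)$.*

*(ii) $Su\in C([0,T];L^2)$ and $\|Su(t)\|\le c\|u\|_{L^2(0,t)}$.*

*Proof.* Let $f\in H^2$, with unitary Fourier transform $\hat f$. In the coordinates $\xi=\sqrt\rho\,(\cos\theta,\sin\theta)$ we have $d\xi=\frac12d\rho\,d\theta$, so

$$(U_0(t)f)(y)=\frac1{4\pi}\int_0^\infty e^{-it\rho}F(\rho)\,d\rho,\qquad F(\rho)=\int_0^{2\pi}e^{i\xi\cdot y}\hat f(\xi)\,d\theta.$$

Cauchy–Schwarz gives $\int|F|^2d\rho\le4\pi\|f\|^2$. Plancherel's theorem then gives $\int|(U_0(t)f)(y)|^2dt\le\frac12\|f\|^2$, which proves the bound. The identity $\frac d{dt}\tau U_0(t)f=-i\tau U_0(t)Af$ extends from Schwartz functions to $H^2$ by this bound. This proves (i).

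Pairing with $f\in H^2$ and using (i), we obtain

$$\Big\|\int_{t_1}^{t_2}U_0(-r)\tau^*u(r)\,dr\Big\|_{L^2}\le c\|u\|_{L^2(t_1,t_2)}.$$

This proves (ii), since $U_0$ is unitary and strongly continuous. ∎

The last estimate also shows that the improper integral in (U) converges in $L^2$. Thus (U) reads

$$\psi(t)=U_0(t)\psi_0+Sq(t).\tag{4}$$

From now on, $g=\tau U_0(\cdot)\psi_0\in L^2(\mathbb R;\mathbb C^N)$.

### 3.2. The charge equation

We first compute the Laplace transforms of the two kernels. By Tonelli's theorem,

$$\tilde{\mathcal I}(p)=\int_0^\infty p^{-\nu}d\nu=\frac1{\log p}\qquad(p>1).\tag{5}$$

In particular, $\mathcal I$ is locally integrable.

For $\operatorname{Re}a\ge0$ and $a\ne0$, integration by parts gives

$$\int_0^te^{-a/r}\frac{dr}r=\frac1a\Big(te^{-a/t}-\int_0^te^{-a/r}dr\Big).$$

This expression is continuous in $(a,t)$ and bounded by $2t/|a|$. Taking $a=-id^2/4$ with $d>0$, we see that

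$$E_d(t)=\frac i{2\pi}\int_0^tU_0(r;d)\,dr$$

is continuous and $O(t)$. Letting $a\to-id^2/4$ from $\operatorname{Re}a>0$, formula (3) and dominated convergence give

$$p\tilde E_d(p)=\frac1{2\pi}K_0(d\sqrt{-ip})\qquad(\operatorname{Re}p>0).\tag{6}$$

The truncated kernel $\frac i{2\pi}U_0(t;d)\mathbf 1_{t>\varepsilon}$ has primitive $(E_d-E_d(\varepsilon))\mathbf 1_{t>\varepsilon}$, which tends uniformly to $E_d$. Hence its convolution with $u$ tends to $(E_d*u)'$. The convergence is in distributions if $u\in L^2(0,T)$, and uniform if $u\in H^1(0,T)$. This limit is the inner integral in (C), including its factor $i/2\pi$.

Define

$$Iu=4\pi\,\mathcal I*u,\qquad (Bu)_j=\kappa u_j-\sum_{k\ne j}(E_{d_{jk}}*u_k)'.$$

Then (C) reads

$$q+I(B+\alpha)q=Ig.\tag{7}$$

By (6) and $\log(-ip)=\log p-i\pi/2$, the Laplace symbol of $B$ is

$$b(p)=M_{-ip}-\frac{\log p}{4\pi}.\tag{8}$$

Its diagonal entries equal $\kappa$. By the bound on $K_0$, the number $C_B=\sup_{\operatorname{Re}p\ge1}\|b(p)\|$ is finite.

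**Lemma 2.** *The operators $I$ and $B$ are bounded on both*

$$L^2(0,T;\mathbb C^N)\qquad\text{and}\qquad X=\{u\in H^1(0,T;\mathbb C^N):u(0)=0\}.$$

*On both spaces, $1+I(B+\alpha)$ is boundedly invertible and $I$ is injective.*

*Proof.* For $\sigma>1$ let $\|u\|_\sigma=\|e^{-\sigma t}u\|_{L^2(0,T)}$. Extend $u$ by zero. The Fourier transform of $e^{-\sigma t}Bu$ is $b(p)\tilde u(p)$ on the line $\operatorname{Re}p=\sigma$. Young's inequality with (5), and Plancherel's theorem, give respectively

$$\|Iu\|_\sigma\le\frac{4\pi}{\log\sigma}\|u\|_\sigma,\qquad\|Bu\|_\sigma\le C_B\|u\|_\sigma.$$

Give $X$ the norm $\|\dot u\|_\sigma$. For $u\in X$ we have $u=1*\dot u$, so $Iu=1*I\dot u$ and $Bu=1*B\dot u$. The same two bounds therefore hold on $X$. Moreover, by Cauchy–Schwarz,

$$e^{-\sigma t}|u(t)|\le\int_0^te^{-\sigma(t-r)}e^{-\sigma r}|\dot u(r)|\,dr\le\|\dot u\|_\sigma.$$

By the product rule, multiplication by $\alpha$ has norm at most $C_\alpha=\|\alpha\|_{L^\infty(0,T)}+\|\dot\alpha\|_{L^2(0,T)}$ on both spaces.

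Thus $I(B+\alpha)$ has norm at most $4\pi(C_B+C_\alpha)/\log\sigma$ on both spaces. For large $\sigma$ this is less than $1$, and the Neumann series gives the inverse.

Finally, $\ell(t)=-\gamma-\log t$ has Laplace transform $p^{-1}\log p$. By (5), $\ell*\mathcal I=1$. Hence $Iu=0$ implies $1*u=0$, and so $u=0$. ∎

### 3.3. The boundary values of (4)

The next lemma concerns an arbitrary $H^1$ function $q$, which need not solve the charge equation. We will use it twice.

**Lemma 3.** *Let $q\in H^1(0,T;\mathbb C^N)$ and $\psi_0=\phi_0+Gq(0)$ with $\phi_0\in H^2$. Define $\psi$ by (4), and put $\phi=\psi-Gq$. Then*

$$\phi(t)=U_0(t)\phi_0+i(A+1)^{-1}S(\dot q-iq)(t).\tag{9}$$

*Consequently $\phi\in C([0,T];H^2)$, $\psi\in C^1([0,T];L^2)$, and $i\dot\psi=A\phi-Gq$. The continuous function $\beta=\tau\phi-Mq$ satisfies*

$$q+IBq+I\beta=Ig.\tag{10}$$

*Proof.* Since $AG=\tau^*-G$, we have in $H^{-2}$

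$$\frac d{dr}\big[U_0(t-r)Gq(r)\big]=U_0(t-r)\big[i\tau^*q(r)+G(\dot q-iq)(r)\big].$$

Integration over $(0,t)$ gives (9). Lemma 1(ii) then gives $\phi\in C([0,T];H^2)$.

Differentiating (4) in $H^{-4}$ gives $i\dot\psi=A\psi-\tau^*q=A\phi-Gq$. The right side is continuous in $L^2$, so $\psi\in C^1([0,T];L^2)$.

To prove (10), extend $q$ to an $H^1(0,\infty)$ function that vanishes for large $t$. This changes nothing on $[0,T]$. By (9) and Lemma 1, $\phi$ is now bounded and continuous from $[0,\infty)$ to $H^2$. For $p>1$, the Laplace transform of (4) gives

$$\tilde\phi=(p+iA)^{-1}\psi_0+(G_{-ip}-G)\tilde q.$$

We also have $\tilde g=\tau(p+iA)^{-1}\psi_0$. Indeed, this holds for data in $H^2$, and both sides are continuous in $\psi_0\in L^2$. Applying $\tau$ and using (1) and (8), we find

$$\tilde\beta=\tilde g-M_{-ip}\tilde q=\tilde g-b(p)\tilde q-\frac{\log p}{4\pi}\tilde q.$$

Multiply by $4\pi/\log p$. By (5) and uniqueness of Laplace transforms, the result is (10). ∎

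### 3.4. Proof of the theorem

**Step 1: existence of the charge.** Let $\psi_0\in L^2$. By Lemmas 1 and 2, equation (7) has a unique solution $q\in L^2(0,T)$, which depends linearly and boundedly on $\psi_0$. By uniqueness, the solutions for different $T$ agree. By (4) and Lemma 1, $U(t,0)$ is a bounded operator for every $t\ge0$.

**Step 2: regularity of the charge.** Let $\psi_0=\phi_0+Gq_0\in D(H_{\alpha(0)})$. Apply Lemma 3 to the trial function $q^\circ(t)=e^{it}q_0$. Since $\dot q^\circ-iq^\circ=0$, formula (9) shows that the corresponding regular part is $U_0(t)\phi_0$. Subtracting (10) for $q^\circ$ from (7) gives

$$\big(1+I(B+\alpha)\big)(q-q^\circ)=Ih,\qquad h(t)=\tau U_0(t)\phi_0-(M+\alpha(t))e^{it}q_0.$$

By Lemma 1(i), $h\in H^1(0,T)$. The boundary condition for $\psi_0$ says that $h(0)=0$. Thus $h\in X$. By Lemma 2, the displayed equation has a solution in $X$, and it has only one solution in $L^2$. Hence $q-q^\circ\in X$, that is,

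$$q\in H^1(0,T),\qquad q(0)=q_0.$$

**Step 3: the Schrödinger equation.** We can now apply Lemma 3 to $q$ itself. Comparing (10) with (7) gives $I(\beta-\alpha q)=0$. Since $I$ is injective and $\beta-\alpha q$ is continuous,

$$\tau\phi(t)=(M+\alpha(t))q(t)\qquad\text{for every }t\in[0,T].$$

So $\psi(t)\in D(H_{\alpha(t)})$ with charge $q(t)$. Lemma 3 also gives $\psi\in C^1([0,T];L^2)$ and $i\dot\psi=A\phi-Gq=H_{\alpha(t)}\psi$.

**Step 4: all times, and unitarity.** Return to a general $s$. The substitution

$$(\psi(t),\,q(t),\,\alpha(t))\longmapsto\big(\overline{\psi(2s-t)},\ \overline{q(2s-t)},\ \alpha(2s-t)\big)$$

preserves both (U) and the Schrödinger equation. Steps 1–3 therefore hold for $t\le s$ too. For $\psi_s\in D(H_{\alpha(s)})$, the two halves have the same charge at $s$ and the same one-sided derivative $-iH_{\alpha(s)}\psi_s$. They form a $C^1$ solution on $\mathbb R$, with $q\in H^1_{\rm loc}$.

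By (2), every solution satisfies

$$\frac d{dt}\|\psi\|^2=2\operatorname{Re}\langle\psi,-iH_{\alpha(t)}\psi\rangle=0.$$

Applied to the difference of two solutions, this gives uniqueness and completes (b).

It also shows that $U(t,s)$ is isometric on $D(H_{\alpha(s)})$. For $f\in D(H_{\alpha(v)})$, the solutions $t\mapsto U(t,s)U(s,v)f$ and $t\mapsto U(t,v)f$ agree at $t=s$, so they agree everywhere. The operators are bounded and the domains are dense, so the isometry and the group law extend to $L^2$. Finally, $U(t,t)=1$ by (U). Hence $U(t,s)U(s,t)=1$, and the isometry $U(t,s)$ is onto. This proves (a). ∎

## 4. The charge equation as printed in [CCF]

Equation (C) differs from the equation displayed in the arXiv version of [CCF] in three places.

1. The constant $\kappa$ contains the term $-i/8$, which is missing there. It is present in the later papers [CFT], [CCT] and [BCT].
2. In the off-diagonal term, $q_k$ stands inside the inner integral. This agrees with the derivation in [CCF, §2.2].
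3. The free evolution on the right side is $U_0(r-s)$ rather than $U_0(r)$. This matters only when $s\ne0$.

There is no freedom in the choice of $q$. A function of the form (U) determines its $q$, because $(i\partial_t-A)\psi=-\tau^*q$ in distributions. By the uniqueness in (b), for data in the operator domain, (U) solves the Schrödinger equation if and only if $q$ solves (C).

For example, take $N=1$, $s=0$, $\alpha\equiv-M$ and $\psi_0=G1$. The solution is $e^{it}\psi_0$, so $q(t)=e^{it}$ solves (C). If it also solved the printed equation, subtraction would give $\mathcal I*q=0$, contradicting Lemma 2.
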